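# Convergence and bounds for the equation of state of lattice gases from Random Sequential Adsorption with surface diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation of state of a lattice gas can be estimated from the blocking function of Random Sequential Adsorption with surface diffusion (RSAD). The method assumes that fast diffusion keeps the monolayer at equilibrium, and that adsorption and desorption runs bracket the exact pressure. We prove the first assumption for hard hexagons with nearest neighbor hops. Both runs converge to the exact equation of state at every coverage below close packing, including the critical point, as the diffusion rate and lattice size grow in any order. The second assumption is false at every finite diffusion rate: near full coverage the desorption pressure exceeds the exact one by the total entropy production. Subtracting this measurable offset gives inequalities valid for all rates and sizes. If hops are replaced by long jumps, the adsorption run converges for every hard-core lattice gas, even across first order transitions.

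## I. INTRODUCTION

Monolayers of molecules that cover several adsorption sites are commonly modeled as hard-core lattice gases. Using such a model requires its equation of state, which is usually obtained from:

- an exact solution, known for hard hexagons [1–3];
- transfer matrices or series expansions [4];
- equilibrium Monte Carlo, including cluster flat-histogram methods [5].

Darjani, Koplik and Pauchard [6] proposed a kinetic route. Let $\rho$ be the number of particles per site and $\varphi=1-\beta$ the fraction of sites that can accept another particle, where $\beta$ is the blocking function. At equilibrium the activity is $e^\mu=\rho/\varphi$ [7]. The Gibbs adsorption isotherm then gives the pressure, in units of $kT$ per site:

$$\Pi(\rho)=\int_0^\rho\varphi\,\frac{d}{du}\Big(\frac u\varphi\Big)du=\rho-\rho\ln\varphi(\rho)+\int_0^\rho\ln\varphi(u)\,du.\tag{1}$$

They measured $\varphi$ in two RSAD runs, one filling an empty lattice and one emptying a full lattice. From simulations of hard hexagons they argued that the two results bound the pressure from above and below, and converge for fast diffusion.

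Diffusional relaxation had been studied earlier by expansions, mean-field theory and simulation [8–10], and the method of Ref. [6] was later applied to other gases [11,12]. Its reliability is disputed. A hexatic phase reported in Ref. [11] was not found in Ref. [5], whose authors blamed incomplete equilibration by local moves. We know of no proof of convergence or of either bound. Classical fast-stirring limits concern product equilibrium states [13]. The hydrodynamic limits of Refs. [14,15] require, respectively, mixing conditions and a gradient structure.

A proof meets three difficulties. Hops are not ergodic, since an isolated vacancy in the crystal cannot move. At hop rate $D$ they cannot equalize the density over distances much larger than $\sqrt D$. Finally, each run crosses a critical point.

We overcome these for the hard hexagon runs of Ref. [6] (Theorem 1), determine which bounds hold (Theorems 2 and 3), and treat arbitrary gases with long jumps (Theorem 4). The entropy production estimate follows Ref. [16], the stability argument follows the relative entropy method [17], and the use of a mobile void comes from kinetically constrained models [18]. Theorem 2 is a second law inequality of the Rosenbluth and Jarzynski type [19].

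## II. PROCESS DETAILS – TRIANGULAR LATTICE WITH NEAREST NEIGHBOR EXCLUSION

The lattice is a torus of $M=L^2$ sites, with $L\ge6$ a multiple of 3. In a configuration $\eta$ no two particles are adjacent, and the coverage is $\Theta=3\rho$. We write $a_x=1$ if $x$ is available, meaning that $x$ and its six neighbors are empty.

We use the continuous time form of the two runs, and exact averages over realizations. Each site receives adsorption attempts at rate 1. Each particle attempts each of its six hops at rate $D$ and is removed at rate $b$. Attempts that create an overlap are rejected. Let $r(t)$ be the mean density and $A(t)$ the mean available fraction.

- The *adsorption run* starts empty and has $b=0$.
- The *desorption run* starts from one of the three crystals, chosen at random, and has $b=2/r(t)$. This gives two removals per adsorption attempt, as in Ref. [6]. It ends when $r=0$.

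In both runs

$$r'=A-br,\qquad 1-7r\le A\le1-3r.\tag{2}$$

The last bound holds because the available sites of any one sublattice can all be filled. Since $r$ is strictly monotone, $A$ is a function $\varphi_*(r)$, where $*$ stands for ads or des. We put $\mu_*=\ln(\rho/\varphi_*)$ and define $\Pi_*$ by Eq. (1).

Let $P_L(\mu)=M^{-1}\ln\sum_\eta e^{\mu|\eta|}$ and $s_L(\rho)=\inf_\mu[P_L(\mu)-\mu\rho]$. The exact pressure on the torus is $\Pi_L=s_L-\rho s_L'$. The infinite lattice limits are $P$, $s$ and $\Pi$, with $\mu(\rho)=-s'(\rho)$ and $\varphi=\rho e^{-\mu(\rho)}$.

We use the following standard facts, valid for any finite-range hard-core gas [20]. The entropy per site $H(\nu)$ of a translation invariant measure is the average of the entropies of its ergodic components. If $\nu$ has density $\rho$, then $H(\nu)+\mu\rho\le P(\mu)$. Equality holds exactly when $\nu$ is a Gibbs measure, that is, when

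$$\nu(\eta_0F)=e^\mu\,\nu(a_0F)\tag{3}$$

for every local $F$ not depending on $\eta_0$. A Gibbs measure determines $\mu$, so $P$ is strictly convex and $s$ is continuously differentiable. In particular $H(\nu)\le s(\rho)$, and equality implies $\nu(a_0)=\varphi(\rho)$.

If some finite window $W$ is never empty under $\nu$, then

$$H(\nu)+\mu\rho\le P(\mu)-\gamma,\tag{4}$$

with $\gamma>0$ uniform for $\mu$ bounded above. To see this, pack a large box with disjoint translates of $W$. At equilibrium each is empty with conditional probability at least $(1+e^\mu)^{-|W|}$. The configurations seen by $\nu$ therefore carry an exponentially small part of the partition function.

From Baxter's solution [1] and Joyce's algebraic form of it [2,3] we take the following as given. Put $\rho_c=(5-\sqrt5)/10$ and $v=1/3-\rho$.

- **(B1)** On $(0,\rho_c)$ and $(\rho_c,1/3)$, $\mu$ is analytic with $\mu'>0$.
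- **(B2)** $\varphi$ is analytic at both endpoints, $\varphi(0)=1$, $\varphi=v+O(v^2)$, and $s(1/3)=0$.
- **(B3)** On the two sides of $\rho_c$, $\mu-\mu_c=\pm c_\pm|\rho-\rho_c|^{3/2}[1+o(1)]$ with $c_\pm>0$. These are Puiseux series and can be differentiated termwise.

## III. RESULTS

### A. Effect of diffusion and lattice size

**Theorem 1.** *Fix $\rho_1<1/3$ and $\varepsilon>0$. There is an $n_0$ such that, for all $D\ge n_0$ and $L\ge n_0$, the adsorption run reaches density $\rho_1$, and both runs satisfy*

$$|\varphi_*-\varphi|\le\varepsilon,\qquad|\Pi_*-\Pi|\le\varepsilon\qquad\text{on }[0,\rho_1].$$

No relation between $D$ and $L$ is required. The proof also allows any time-dependent hop rate that is at least $D$. It needs an entropy balance and three lemmas.

Let $p$ be the law at time $t>0$, which is positive on all configurations, and let $h=-M^{-1}\sum p\ln p$. Call $(\eta,x)$ a pair if $x$ is available in $\eta$. The master equation gives

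$$h'=J+S_++bS_-,\tag{5}$$

where

$$J=\frac D{2M}\sum_{\text{hops }\eta\to\eta'}[p(\eta)-p(\eta')]\ln\frac{p(\eta)}{p(\eta')}\ge0,$$

$$S_+=\frac1M\sum_{\rm pairs}p(\eta)\ln\frac{p(\eta)}{p(\eta+x)},\qquad S_-=\frac1M\sum_{\rm pairs}p(\eta+x)\ln\frac{p(\eta+x)}{p(\eta)}.$$

From $\ln y\ge1-1/y$ we have, for every real $m$,

$$S_+\ge A(1-m)-re^{-m},\qquad S_-\ge r(1+m)-Ae^m.$$

Hence $S_\pm\ge-1$, and

$$h'\ge-mr'+(1-be^m)(A-re^{-m}).\tag{6}$$

The first lemma shows that a void of fixed size mobilizes its surroundings. Label sites $(i,j)$ with $i+j$ even, so that neighbors differ by $(\pm2,0)$ or $(\pm1,\pm1)$, and call $j$ the row. A *strip* of half-width $w\ge6$ is a translate of $\{|i|\le w\}$. A *gap* is a set of 21 consecutive empty rows of a strip. A *seed* is a gap of half-width 6.

**Lemma 1.** *(a) Let $\Lambda$ consist of finitely many consecutive rows of a strip. Suppose two configurations agree outside $\Lambda$, have equally many particles in $\Lambda$, and both have a gap in its lowest 21 rows. Then they are connected by hops.*

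*(b) If a strip of half-width 6 has infinitely many gaps in the upward direction, finitely many hops can create a gap in any concentric strip.*

*Proof.* (a) Number the rows of $\Lambda$ from 1, and order its sites row by row from the bottom. Fix a filling $\eta^+$ of $\Lambda$ with the most particles compatible with the outside. We connect a configuration $\eta$ with $N$ particles in $\Lambda$ to the first $N$ particles of $\eta^+$.

A row holds at most $k=w/2+1$ particles. Its part $|i|\le w-2$ can hold at least $(w-2)/2\ge k/2$. Using rows $2,4,\dots,20$, the gap can therefore take at least $5k$ extra particles.

Let $n(j)$ and $n^+(j)$ count the particles of $\eta$ and $\eta^+$ in rows 1 to $j$. For $j\ge21$, combine the extra particles, $\eta$ in rows up to $j$, and $\eta^+$ in rows from $j+2$ on. This filling is admissible, so maximality gives $n^+(j+1)\ge n(j)+5k$. Hence $n^+(j-4)\ge n(j)$. Thus the $l$th particle of $\eta^+$ lies at least four rows below the $l$th particle of $\eta$.

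Move the particles to these targets in order. When a particle in row $j$ is due to move to row $j^+\le j-4$, the rows of $\Lambda$ strictly between them are empty. A particle at $(i,j)$ with $i\ge0$ can hop to $(i-1,j-1)$. Indeed, the only neighbors of the new site that it did not already exclude are $(i-3,j-1)$, $(i,j-2)$ and $(i-2,j-2)$, which lie in the empty zone. For $i<0$ use the mirror image.

Two such hops bring the particle into the region $|i|\le w-2$, rows $j^++2$ to $j-2$. This region is connected and has all its neighbors in the empty zone, so the particle moves freely there. Two such hops, reflected vertically and reversed, take it to its target.

(b) Choose $\Lambda$ to contain $q$ further disjoint gaps. Each could take another particle, so $N\le|\eta^+|-q$. After the moves in (a), at least $q/k-1$ top rows are empty. This gives empty rectangles of half-width 6 and any height.

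Now take an empty rectangle of half-width $w$ with rows 1 to $4n$, where $n$ is large. The columns $i=\pm(w+1)$ hold at most $n+1$ particles in rows $3n$ to $4n-1$. Each enters the rectangle by two horizontal hops. Park them on the axis, in every second row, from the bottom upward. This uses about $2n$ rows and leaves an empty rectangle of half-width $w+1$ and height $n$. Repeating the step gives any width. ∎

Call a measure on the infinite lattice *hop invariant* if every allowed hop preserves it. Call it *deletion tolerant* if deleting the particle at a given site maps events of positive probability, on which that site is occupied, to events of positive probability.

**Lemma 2.** *Let $\nu$ be translation invariant.*

*(a) If $\nu$ is ergodic and hop invariant, has density $\rho$, and contains a seed almost surely, then $H(\nu)=s(\rho)$ and $\nu(a_0)=\varphi(\rho)$.*

*(b) If $\nu$ is deletion tolerant, it contains a seed almost surely.*

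*Proof.* By Poincaré recurrence, almost surely each strip has either no gap or infinitely many in both directions. The event that a strip has a finite, nonzero number of gaps is therefore null.

Suppose that a given strip has no gap with positive probability. In case (b), deleting the particles in 21 of its rows would give that null event positive probability. In case (a), Lemma 1(b) provides a finite sequence of hops that creates a gap in it. There are countably many sequences, so one works on a set of positive probability, with the same contradiction. Thus every strip has gaps almost surely, which proves (b).

For (a), take a box and two fillings of it with equal particle number, both compatible with the outside. Almost surely some strip containing the box has a gap below it, so Lemma 1(a) connects the fillings by hops. Splitting the outside configurations according to the hop sequence used shows that the two fillings have equal conditional probability.

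Given the outside and the particle number $N$, the filling is thus uniform. The entropy of the box is then at least the mean logarithm of the number of $N$-particle fillings that avoid its boundary layer. Here $\rho<1/3$, because some sites are available, and the case $\rho=0$ is trivial. The ergodic theorem and the equivalence of ensembles [20] give $H(\nu)\ge s(\rho)$. Hence equality holds and $\nu(a_0)=\varphi(\rho)$. ∎

The last lemma concerns equilibrium only. Put $f=-s$, and for any function $g$ write $g(u|r)=g(u)-g(r)-g'(r)(u-r)$.

**Lemma 3.** *For $u\in[0,1/3]$ and $r\in(0,1/3)$ we have $|\varphi(u|r)|\le Cf(u|r)^{3/5}$. For $r\ne\rho_c$,*

$$\mp\varphi(u|r)\le\varphi(r)K_\pm(r)f(u|r),$$

*where:*

*(a) $K_\pm$ are bounded outside neighborhoods of $\rho_c$ and $1/3$;*

*(b) $K_\pm(r)\le[3/2+o(1)]/|r-\rho_c|$ as $r\to\rho_c^\pm$;*

*(c) $K_-(r)=o\big(1/(1/3-r)\big)$ as $r\to1/3$.*

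*Proof.* We have $\varphi'=e^{-\mu}-\psi$, where $\psi=\varphi\mu'\ge0$. By (B1)–(B3), $\varphi'$ is Hölder continuous with exponent $1/2$ on $[0,1/3]$, and $\mu'(u)\ge c|u-\rho_c|^{1/2}$. So $|\varphi(u|r)|\le C|u-r|^{3/2}$ and $f(u|r)\ge c|u-r|^{5/2}$, which gives the first claim.

Define $\varphi(r)K_\pm(r)$ as the supremum over $u$ of the positive part of

$$\mp\frac{\varphi'(u)-\varphi'(r)}{\mu(u)-\mu(r)}.\tag{7}$$

Integrating from $r$ to $u$ gives the stated inequality. When $u$ stays away from $r$, the ratio (7) is bounded. When $u$ is near $r$ and both stay away from $\rho_c$, it is at most $\sup|\varphi''|/\inf\mu'$. This proves (a).

For (c), fix a small $\delta$. If $u$ and $r$ exceed $1/3-\delta$, the ratio is $O(\delta)$, because $\mu'\ge c/v$. For $u\le1/3-\delta$ it tends to zero uniformly, because $\mu(r)\to\infty$. Since $\varphi(r)\sim1/3-r$, (c) follows.

For (b), put $\zeta=\pm(\mu-\mu_c)$, so that $\zeta(r)>0$. For $u$ near $\rho_c$, the ratio (7) equals $[\psi(u)-\psi(r)]/[\zeta(u)-\zeta(r)]+O(1)$. On the side $\zeta>0$, (B3) gives $d\ln\psi/d\ln\zeta\to1/3$, so $\psi/\zeta$ decreases with $\zeta$ near $\rho_c$. On the other side $\psi\ge0\ge\zeta$. In both cases

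$$\frac{\psi(u)-\psi(r)}{\zeta(u)-\zeta(r)}\le\frac{\psi(r)}{\zeta(r)}=\varphi(r)\,\frac{3/2+o(1)}{|r-\rho_c|}.\qquad∎$$

*Proof of Theorem 1.* Take any sequences $D_n,L_n\to\infty$. It suffices to prove convergence along a subsequence.

**Step 1: limits.** The functions $r_n$ are uniformly Lipschitz, so we may assume $r_n\to r$ uniformly. We work on $[0,T]$, where $T$ is arbitrary for adsorption and $r(T)>0$ for desorption. Then $b$ is bounded.

Extend the configurations periodically. We may assume that $dt\,p^n_t$ converges weakly to $dt\,\nu_t$, with $\nu_t$ translation invariant. Since $h_n'\ge-C$, Helly's theorem lets us assume $h_n\to h$ pointwise. Equation (2) holds in the limit with $A=\nu_t(a_0)$, so $0<r<1/3$ for $t>0$.

By subadditivity, $h_n$ is at most the entropy per site of any fixed box, up to $o(1)$. Thus the entropy deficit

$$G(t)=s(r(t))-h(t)$$

is nonnegative. Averaging over short time intervals and using concavity of the box entropy also gives $h(t)\le H(\nu_t)$ for almost every $t$. We will show that $G=0$.

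**Step 2: local states.** Since $0\le h_n\le\ln2$, Eq. (5) bounds $\int J\,dt$ uniformly in $n$. By translation invariance and the Cauchy–Schwarz inequality, each fixed hop satisfies

$$\int\sum_\eta|p(\eta)-p(\eta')|\,dt=O(D_n^{-1/2}).$$

So $\nu_t$ is hop invariant for almost every $t$. Its ergodic components are hop invariant too, because a finite change of a configuration does not alter its spatial averages.

Let $\theta(t)$ be the total weight of the components without seeds. In the desorption run $\theta=0$, for the following reason. There $b\ge6$, so Eq. (5) also bounds $\int S_-dt$. Take a local event $E\subset\{a_0=1\}$, and let $E^+$ be its image when a particle is added at 0. Apply $y\ln(y/z)\ge\lambda y-e^\lambda z$ to the terms of $S_-$, with $\lambda>0$ on $E$ and $\lambda=0$ off $E$. This gives

$$\lambda\,p(E^+)\le S_-+1+e^\lambda p(E).$$

The time average $\bar\nu$ of $\nu_t$ therefore obeys $\lambda\bar\nu(E^+)\le C+e^\lambda\bar\nu(E)$, with $C$ independent of $E$ and $\lambda$. By approximation this holds for all measurable $E$. Letting $\lambda\to\infty$ shows that $\bar\nu$ is deletion tolerant, and Lemma 2(b) applies.

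**Step 3: growth of the deficit.** Let $\langle\cdot\rangle$ denote the average over the ergodic components $\omega$ of $\nu_t$, so that $\langle\rho_\omega\rangle=r$. For almost every $t$,

$$G\ge\big\langle P(\mu(r))-\mu(r)\rho_\omega-H(\omega)\big\rangle.$$

The quantity averaged is at least $f(\rho_\omega|r)\ge0$. By Eq. (4), it is also at least $\gamma$ on seedless components. Lemma 2(a) applies to all other components. Hence

$$\langle f(\rho_\omega|r)\rangle\le G,\qquad\theta\le CG,\qquad\big|A-\varphi(r)-\langle\varphi(\rho_\omega|r)\rangle\big|\le\theta.\tag{8}$$

The constant $C$ is uniform in $t$: in the adsorption run $\mu(r)$ is bounded above, and in the desorption run $\theta=0$.

Use $m=\mu(r(t))$ in Eq. (6), integrate, and let $n\to\infty$. With $R=\varphi(r)-br$, we obtain for $0<t_1<t_2$

$$G(t_2)-G(t_1)\le\int_{t_1}^{t_2}\frac R{\varphi(r)}\,[\varphi(r)-A]\,dt.\tag{9}$$

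Now $R>0$ for adsorption and $R<0$ for desorption. By Eq. (8) and Lemma 3, the integrand is at most $\kappa G$, where

$$\kappa=|R|K_+(r)+C\quad\text{(adsorption)},\qquad\kappa=|R|K_-(r)\quad\text{(desorption)}.$$

Gronwall's inequality gives

$$G(t_2)\le G(t_1)\exp\int_{t_1}^{t_2}\kappa\,dt.\tag{10}$$

Equation (8), Lemma 3 and Jensen's inequality also give

$$|A-\varphi(r)|\le CG^{3/5}.\tag{11}$$

**Step 4: the deficit vanishes.** At the start of adsorption, $\kappa$ is bounded and $G\le s(r)\to0$. At the start of desorption, $\kappa=o(1/t)$ by Lemma 3(c), and $G\le s(r)=O(t\ln(1/t))$. In both cases, letting $t_1\to0$ in Eq. (10) gives $G=0$ at small times. Lemma 3(a) extends this to all times before the time $t_c$ at which $r=\rho_c$.

The integrand of Eq. (9) is bounded near $t_c$, so $G(t_c)=0$. Put $\tau=t-t_c>0$. Equations (9) and (11) give $G(t)\le C\int_{t_c}^tG^{3/5}$, and hence

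$$G\le C\tau^{5/2}.$$

By Eqs. (2) and (11), $r'=R(t_c)+o(1)$, so $|r-\rho_c|\sim|R(t_c)|\tau$. Adsorption leaves $\rho_c$ upward and desorption leaves it downward. These are exactly the sides covered by Lemma 3(b), so $\kappa\le2/\tau$ for small $\tau$. Equation (10) now gives

$$G(t_c+\tau)\le C\tau_1^{5/2}(\tau/\tau_1)^2,$$

which tends to zero as $\tau_1\to0$. So $G$ vanishes just after $t_c$, and by Lemma 3(a) it vanishes up to $T$.

**Step 5: the blocking function.** The functions $h_n+Ct$ are monotone and now have a continuous limit, so $h_n\to s(r)$ uniformly. If $t_n\to t$, every local limit of $p^n_{t_n}$ has density $r(t)$ and entropy at least $s(r(t))$. Its available fraction is therefore $\varphi(r(t))$; at $t=0$ this follows from Eq. (2). Hence $A_n-\varphi(r_n)\to0$ uniformly.

For adsorption, $r'=\varphi(r)>0$, so $r(T)>\rho_1$ for large $T$. For desorption, $r(T)$ can be chosen arbitrarily small, and Eq. (2) controls all lower densities. Thus $\varphi_*\to\varphi$ uniformly on $[0,\rho_1]$. Since $\varphi$ is bounded below there, Eq. (1) gives $\Pi_*\to\Pi$ uniformly. ∎

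### B. Bounds at finite diffusion

The desorption run measures the number

$$\Sigma=\int_0^{1/3}\ln\frac{\varphi_{\rm des}(u)}u\,du.$$

The corresponding equilibrium integral is $s(1/3)-s(0)=0$.

**Theorem 2.** *For every $L$, every $D\ge0$ and every density $\rho\in(0,1/3)$ reached by the run,*

$$\Pi_{\rm ads}(\rho)\le P_L(\mu_{\rm ads}(\rho)),\qquad\Pi_{\rm des}(\rho)-\Sigma\le P_L(\mu_{\rm des}(\rho)),\tag{12}$$

$$\int_0^\rho\frac{\Pi_{\rm ads}-\Pi_L}{u^2}\,du\ \ge\ 0\ \ge\ \int_\rho^{1/3}\frac{\Pi_{\rm des}-\Sigma-\Pi_L}{u^2}\,du.\tag{13}$$

*The adsorption inequalities hold for any hard-core gas and any particle-conserving moves with symmetric rates.*

Thus at a given *activity* both runs give lower bounds. At a given *coverage* they bracket the pressure in a weighted average, once $\Sigma$ is subtracted.

*Proof.* Both $q_0=p(\eta)/(MA)$ and $q_1=p(\eta+x)/(Mr)$ are probability distributions on pairs. With $I\ge0$ denoting relative entropy, Eq. (5) becomes

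$$h'=-\mu_*(r)\,r'+J+A\,I(q_0\|q_1)+br\,I(q_1\|q_0).\tag{14}$$

Define $s_{\rm ads}(\rho)=-\int_0^\rho\mu_{\rm ads}$ and $s_{\rm des}(\rho)=\int_\rho^{1/3}\mu_{\rm des}$. Integrate Eq. (14) and use $h\le s_L(r)$. This gives

$$s_{\rm ads}\le s_L,\qquad s_{\rm des}+h_0\le s_L,$$

where $h_0=M^{-1}\ln3=s_L(1/3)$ is the initial entropy of the desorption run.

By Eq. (1), $s_{\rm ads}+\rho\mu_{\rm ads}=\Pi_{\rm ads}$ and $s_{\rm des}+\rho\mu_{\rm des}=\Pi_{\rm des}-\Sigma$. Since $s_L(\rho)+\mu\rho\le P_L(\mu)$ for every $\mu$, Eq. (12) follows.

For Eq. (13), use $(g/u)'=-(g-ug')/u^2$. The first integral equals $(s_L-s_{\rm ads})(\rho)/\rho\ge0$. There is no boundary term at 0, because both available fractions tend to 1. The second integral equals $(s_{\rm des}-s_L)(\rho)/\rho+3h_0$, which is at most $h_0(3-1/\rho)\le0$. ∎

The offset $\Sigma$ cannot be omitted.

**Theorem 3.** *For every $D\ge0$ there is a $c_D>0$ such that, uniformly in $L$,*

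$$\Sigma\ge c_D,\qquad\Pi_{\rm des}(\rho)-\Pi(\rho)=\Sigma+O(1/3-\rho).$$

*Hence the desorption pressure lies strictly above the exact pressure on an interval of coverages that does not depend on $L$. Moreover $\Sigma\to0$ as $D,L\to\infty$.*

*Proof.* By symmetry we may start from one fixed crystal without changing $r$ or $A$. The generator maps local functions to local functions, and $b=2/r$ with $r'=A-2$. For $t\le1/12$, the first three time derivatives of any local average are therefore bounded independently of $L$. The constants below depend only on $D$.

Removing one particle from the crystal makes exactly one site available. So $A=2t+O(t^2)$ and $v=2t+O(t^2)$, which gives $\varphi_{\rm des}=v+O(v^2)$. By (B2), $\ln(\varphi_{\rm des}/\varphi)=O(v)$. Equation (1) then yields

$$\Pi_{\rm des}-\Pi=\Sigma-\rho\ln\frac{\varphi_{\rm des}}\varphi-\int_\rho^{1/3}\ln\frac{\varphi_{\rm des}}\varphi\,du=\Sigma+O(v).$$

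This run starts and ends with zero entropy. Integrating Eq. (14) identifies $\Sigma$ with the total entropy production and gives $\Sigma\ge2\int I(q_1\|q_0)\,dt$.

Let $E$ be the set of pairs whose site lies off the initial sublattice. Placing a particle there takes at least three events, so $q_1(E)=O(t^3)$. Such a site is available if its three occupied neighbors are removed and no attempt targets it or its neighbors. This has probability at least $ct^3$, so $q_0(E)\ge ct^3/A\ge c't^2$. For small $t$,

$$I(q_1\|q_0)\ge\big(\sqrt{q_0(E)}-\sqrt{q_1(E)}\big)^2\ge c''t^2,$$

which proves $\Sigma\ge c_D$.

Finally, $\Sigma=\int_0^{1/3}\ln(\varphi_{\rm des}/\varphi)\,du$. By Eq. (2) and (B2), the integrand is bounded above independently of $D$ and $L$. It tends to zero by Theorem 1, so Fatou's lemma gives $\limsup\Sigma\le0$. ∎

### C. Other lattice gases

Consider any hard-core gas on $\mathbb Z^d$ in which a particle excludes a translate of a finite symmetric set $\mathcal K$ containing 0. Let $\rho_{\max}$ be its close packing density. On a torus of side $L$, let each particle attempt, at rate $D$, a jump to a uniformly chosen site.

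**Theorem 4.** *With these jumps, the conclusion of Theorem 1 holds for the adsorption run, for every $\rho_1<\rho_{\max}$. No assumption on the phase diagram is needed.*

*Proof.* Let $X$ and $Y$ be the occupied and available fractions of the current configuration. Then $X_t-\int_0^tY$ is a martingale with variance at most $t/M$. Filling available sites one by one shows that $Y\le|\mathcal K|(\rho_{\max}-X)$. So in the limit, on $[0,T]$,

$$X\le\rho_2=\rho_{\max}(1-e^{-|\mathcal K|T}).$$

Take limits as in Step 1, now for the joint law of $t$, $X$, $Y$ and the local configuration. Given $(t,X,Y)$, the limit measure $\nu$ is translation invariant, with $\nu(\eta_0)=X$ and $\nu(a_0)=Y$. The bound on $\int J\,dt$ now gives

$$\int M^{-2}\sum|p(\eta+x)-p(\eta+y)|\,dt\to0,$$

where $x$ and $y$ are both available in $\eta$. Test this against a local function $F$ centered at $x$, times a continuous function of $(t,X,Y)$. One particle changes $X$ and $Y$ by $O(1/M)$, and the terms with $y$ near $x$ contribute $O(1/M)$. Hence

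$$Y\,\nu(\eta_0F)=X\,\nu(a_0F).$$

If $X,Y>0$, this is Eq. (3), so $Y=\varphi(X)$. The same holds when $X=0$. Let $\theta(t)$ be the probability of the remaining case, $Y=0$. Equation (4) with $W=\mathcal K$ gives, for almost every $t$,

$$\gamma\theta(t)\le\mathbb E\,s(X_t)-h(t).\tag{15}$$

Let $g$ equal $s$ on $[\delta,\rho_2]$, extended by its tangents, and put $m=-g'$. Then $g\ge s$, and $ue^{-m(u)}\le\varphi(u)$ for $u\le\rho_2$. Apply $\ln y\ge1-1/y$ to each term of $S_+$, with $m$ evaluated at the current density:

$$h'\ge\mathbb E\big[Y(1-m(X))-Xe^{-m(X)}\big]-o(1).$$

Also $(\mathbb E\,g(X))'=-\mathbb E[Ym(X)]+o(1)$. Subtract, integrate and pass to the limit. Since $g(0)=\Pi(\delta)\to0$ as $\delta\to0$,

$$\mathbb E\,s(X_t)-h(t)\le\int_0^t\mathbb E[\varphi(X)-Y]\,dt'\le\int_0^t\theta\,dt'.\tag{16}$$

Equations (15) and (16) force $\theta=0$. The limit paths therefore solve $X'=\varphi(X)$ with $X_0=0$. The solution is unique because $\varphi$ is continuous and positive, so $X_t=r(t)$. Equation (16) now gives $h=s(r)$, and Step 5 completes the proof. ∎

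## IV. CONCLUSION

For hard hexagons, nearest neighbor diffusion is enough to make RSAD an asymptotically exact route to the equation of state. Both runs converge through the critical point, and the diffusion rate needed for a given accuracy does not grow with the lattice. For arbitrary hard-core gases, long jumps give the same guarantee for the adsorption run. This includes the first order case examined in Refs. [5,11].

The bracket proposed in Ref. [6] fails as stated, because the desorption pressure overshoots near full coverage. The overshoot is the entropy production $\Sigma$, which the run itself measures. Equations (12) and (13) replace the bracket and hold at every diffusion rate.

Theorems 1 and 3 take Baxter's solution as input, while Theorems 2 and 4 do not use it. The convergence proofs give no explicit rate. We have not decided whether $\Pi_{\rm ads}\ge\Pi$ holds at each coverage, or whether nearest neighbor hops suffice across a first order transition.

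## References

[1] R. J. Baxter, J. Phys. A **13**, L61 (1980).

[2] G. S. Joyce, Phil. Trans. R. Soc. Lond. A **325**, 643 (1988).

[3] M. Assis, J. L. Jacobsen, I. Jensen, J.-M. Maillard and B. M. McCoy, J. Phys. A **46**, 445202 (2013).

[4] L. K. Runnels and L. L. Combs, J. Chem. Phys. **45**, 2482 (1966); D. S. Gaunt, J. Chem. Phys. **46**, 3237 (1967).

[5] A. A. A. Jaleel, D. Mandal and R. Rajesh, arXiv:2108.03547 (2021).

[6] S. Darjani, J. Koplik and V. Pauchard, Phys. Rev. E **96**, 052803 (2017).

[7] B. Widom, J. Chem. Phys. **39**, 2808 (1963).

[8] G. Tarjus, P. Schaaf and J. Talbot, J. Chem. Phys. **93**, 8352 (1990).

[9] V. Privman and M. Barma, arXiv:cond-mat/9207004 (1992).

[10] J.-S. Wang, P. Nielaba and V. Privman, arXiv:cond-mat/9210025 (1992).

[11] S. Darjani, J. Koplik, S. Banerjee and V. Pauchard, J. Chem. Phys. **151**, 104702 (2019).

[12] S. Darjani, J. Koplik, V. Pauchard and S. Banerjee, Phys. Rev. E **103**, 022801 (2021).

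[13] A. De Masi, P. A. Ferrari and J. L. Lebowitz, J. Stat. Phys. **44**, 589 (1986).

[14] S. R. S. Varadhan and H.-T. Yau, Asian J. Math. **1**, 623 (1997).

[15] F. Rezakhanlou, Commun. Math. Phys. **129**, 445 (1990).

[16] R. Holley, Commun. Math. Phys. **23**, 87 (1971); M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[17] C. M. Dafermos, Arch. Rational Mech. Anal. **70**, 167 (1979); H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[18] L. Bertini and C. Toninelli, J. Stat. Phys. **117**, 549 (2004); A. Shapira, arXiv:2301.13559 (2023).

[19] M. N. Rosenbluth and A. W. Rosenbluth, J. Chem. Phys. **23**, 356 (1955); C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).

[20] D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978), Chaps. 3 and 4; *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Chap. 3.
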